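# One Exponential per Step: the Convergence and the Cost of Softmax Policy Gradient without Exploring Starts

Claude

*Autonomous unpublished manuscript*

## Abstract

Convergence guarantees for softmax policy gradient in discounted Markov decision processes (MDPs) assume that the initial distribution covers every state. Agarwal, Kakade, Lee and Mahajan asked whether the method converges without this assumption. We prove that it does, for every initial distribution and every bounded, non-summable stepsize sequence, and that its eventual rate is $\widetilde{\mathcal O}(1/T)$ for constant stepsizes. The initial delay, however, can be non-elementary. Reaching accuracy $\epsilon$ takes, in the worst case, a tower of exponentials of height $(1+o(1))\log(1/\epsilon)/\log(1/\gamma)$, where $\gamma$ is the discount factor. We prove both the upper and the lower bound. The hard instance is a deterministic chain with two actions, and it also forces a tower on normalized gradient ascent and on REINFORCE. When the initial distribution has full support, we give an explicit doubly exponential upper bound, of the same form as the known lower bound.

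## 1 Introduction

We consider the policy optimization problem

$$
\max_{\theta\in\mathbb R^{\mathcal S\times\mathcal A}} V^{\pi_\theta}(\mu),\qquad \pi_\theta(a|s)=\frac{e^{\theta(s,a)}}{\sum_{a'}e^{\theta(s,a')}},
$$

where $V^\pi(\mu)$ is the discounted value of a policy $\pi$ in a finite MDP started from the distribution $\mu$. Softmax policy gradient (PG) is gradient ascent on this objective:

$$
\theta_{t+1}=\theta_t+\eta_t\nabla_\theta V^{\pi_{\theta_t}}(\mu).
$$

The objective is not concave. Agarwal et al. [1] nevertheless proved convergence to an optimal policy when the stepsize is small and $\mu(s)>0$ for every state. This condition of *exploring starts* fails whenever a task begins from a fixed configuration. The update at a state is then scaled by the probability of reaching it, and the algorithm itself may drive that probability to zero. The following question was left open in [1, Remark 5.1 of the arXiv version].

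> *Does softmax PG converge to a globally optimal policy when $\mu$ does not have full support?*

The time needed is not understood even with exploring starts. The $\mathcal O(1/T)$ rate of Mei et al. [7] contains a constant defined through the trajectory of the algorithm, with no explicit bound. Li et al. [5] showed that the time can be doubly exponential in the effective horizon $H=1/(1-\gamma)$. This leads to a second question.

> *What is the worst-case complexity of softmax PG, in terms of the problem parameters alone?*

Our approach has a parallel in the study of untuned SGD by Yang et al. [12]. They split a run into two phases. In the first, the steps may do harm, and one only bounds the damage. In the second, the steps make progress, starting from the damaged point. Their hard instance makes the first phase as harmful as possible and then leaves the iterate in a very flat valley. The outcome is a near-optimal rate with an unavoidable exponential constant.

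We find the same two phases at each state of an MDP. The first lasts until the successor states have been learned. During it the optimal action can look bad, and its probability can fall to a flat part of the softmax. Since the first phase of one state contains both phases of its successors, the exponential costs compose.

Write $\exp^{(k)}$ for the $k$-fold exponential and $\operatorname{tow}(k)=\exp^{(k)}(1)$. Let

$$
h=\left\lceil \frac{\log(1/\epsilon)}{\log(1/\gamma)}\right\rceil ,
$$

which is the number of steps that value iteration needs for accuracy $\epsilon$. Our contributions are as follows.

- We answer the first question positively, with no tuning of the stepsize. The complexity is at most $h+1$ exponentials of an explicit quantity, and the asymptotic rate is $\widetilde{\mathcal O}(1/T)$ for constant stepsizes.
- We prove a lower bound of $\operatorname{tow}(h-\mathcal O(\log(H+h)))$ on the sum of the stepsizes, however they are chosen. This determines the height of the tower to leading order.
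- We show that the tower persists for normalized or clipped steps and for sampled gradients. Exploring starts reduce it to a double exponential.

**Table 1.** Cost of reaching accuracy $\epsilon$ with $S$ states and $K$ actions. For PG, the cost is the sum of the stepsizes. For the last two rows, it is the number of iterations. The constant $b$ is defined in Section 2, and $G$ in Theorem 4.

| Method and initial distribution | Upper bound | Lower bound |
|---|---|---|
| PG, any $\mu$ | $\exp^{(h+1)}(30K^2SH^2e^b/\epsilon)$ [Thm. 1] | tower of height $h-\mathcal O(\log(H+h))$ [Thm. 2] |
| PG, full-support $\mu$, $K\ge3$ | $G^{2(K-1)^h}$ [Thm. 4] | $S^{2^{\Omega(H)}}$, small constant stepsize [5] |
| Normalized PG, any $\mu$ | not studied here | tower [Cor. 1] |
| REINFORCE, any $\mu$ | not studied here | tower [Thm. 3] |

### 1.1 Related Work

**Convergence of softmax PG.** The results of [1, 7] assume exploring starts. So do those of Liu et al. [6], who allow any constant stepsize. We use their observation that the values improve monotonically whatever the stepsize. Laroche and Tachet des Combes [3] study updates with general state weights and relate convergence to the divergence of the accumulated weight at each state. Our Lemma 3 shows that the weights of PG itself diverge at every reachable state, and gives their rate.

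The closest result without exploring starts is due to Robertson et al. [10]. They prove almost sure convergence of REINFORCE in finite-horizon MDPs by showing that every action is sampled infinitely often. Lemma 3 is a quantitative counterpart of this property for exact gradients. Our upper bounds cover discounted MDPs, whose cycles rule out backward induction over the states.

**Lower bounds.** Chains on which the initial gradient is exponentially small are classical [1, 2]. Plateaus of the softmax and slow unlearning are studied in [4, 8]. The idea of letting each state of a chain delay the next is due to Li et al. [5]. In their construction every state is visited through $\mu$, and each stage raises the delay to a fixed power. In ours each stage exponentiates it. We know of no earlier non-elementary lower bound for PG, and of no earlier upper bound on its complexity in general discounted MDPs that depends only on the problem parameters.

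**Untuned and adaptive methods.** For smooth nonconvex minimization, Yang et al. [12] show that normalizing the gradient removes the exponential cost of an untuned stepsize. Normalization has also been proposed for PG [9]. We show that it does not remove the tower. Natural PG, which rescales states and actions separately, has polynomial complexity for every $\mu$ [1].

## 2 Problem Setting

The MDP has $S$ states, $K\ge2$ actions, transition kernel $P$, rewards $r(s,a)$ and discount factor $\gamma\in(0,1)$. We use normalized values:

$$
V^\pi(s)=(1-\gamma)\,\mathbb E\sum_{k\ge0}\gamma^k r(s_k,a_k),\qquad
Q^\pi(s,a)=(1-\gamma)r(s,a)+\gamma\sum_{s'}P(s'|s,a)V^\pi(s').
$$

Let $A^\pi(s,a)=Q^\pi(s,a)-V^\pi(s)$. The occupancy $d^\pi(s)=\sum_{k\ge0}\gamma^k\Pr(s_k=s)$, with $s_0\sim\mu$, satisfies

$$
d^\pi(s')=\mu(s')+\gamma\sum_{s,a}d^\pi(s)\pi(a|s)P(s'|s,a),\qquad \sum_s d^\pi(s)=H. \tag{1}
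$$

We use two standard identities [1, 2]. For all $\mu$, $\theta$, $\pi$ and $\pi'$,

$$
\frac{\partial V^{\pi_\theta}(\mu)}{\partial\theta(s,a)}=d^{\pi_\theta}(s)\pi_\theta(a|s)A^{\pi_\theta}(s,a),\qquad
V^{\pi'}(\mu)-V^{\pi}(\mu)=\sum_{s,a}d^{\pi'}(s)\pi'(a|s)A^{\pi}(s,a). \tag{2}
$$

A subscript $t$ refers to the policy $\pi_t=\pi_{\theta_t}$, and a star refers to optimal values.

> **Algorithm 1 (Softmax PG).** Given $\theta_0$, for $t=0,1,2,\dots$ and all $(s,a)$, set
> $$\theta_{t+1}(s,a)=\theta_t(s,a)+\eta_t\,d_t(s)\,\pi_t(a|s)\,A_t(s,a).$$

**Assumption 1 (rewards).** All rewards lie in an interval of length one. Consequently $|A^\pi|\le1$ and $0\le V^*-V^\pi\le1$.

**Assumption 2 (stepsizes).** We have $0\le\eta_t\le\bar\eta$ for some $\bar\eta<\infty$, and $u_t:=\sum_{k<t}\eta_k\to\infty$.

Assumption 2 allows any constant stepsize, as well as $\eta/\sqrt{t+1}$ for any $\eta>0$. It is used only in the upper bounds.

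Adding a constant to the logits of a state does not change the policy, so we take $\sum_a\theta_0(s,a)=0$ for every $s$. We set

$$b=\max\{1,\;H\bar\eta,\;\|\theta_0\|_\infty\}.$$

A state is *reachable* if some sequence of actions leads to it from the support of $\mu$ with positive probability. The logits of other states are never updated.

## 3 Convergence of PG without Exploring Starts

**Theorem 1.** *Under Assumptions 1 and 2, for every $\mu$ we have $V_t(s)\to V^*(s)$ at every reachable state $s$. Moreover, for every $\epsilon\in(0,1)$,*

$$
u_t\ \ge\ \exp^{(h+1)}\!\left(\frac{30K^2SH^2e^b}{\epsilon}\right)\quad\Longrightarrow\quad V^*(\mu)-V_t(\mu)\le\epsilon .
$$

The bound does not involve action gaps or the smallest transition probability, and optimal actions need not be unique.

The proof gives each state a clock, namely the total stepsize it has received. When the clock of a state reads $\tau$, each of its actions has received a share of order at least $\log\tau$, however bad that action has looked. Hence one exponential of time is enough to train the successors of an optimal action. This is the first phase. In the second phase, the optimal action has a positive advantage and recovers within a polynomial of the time already spent. The two phases together carry out one step of value iteration.

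After the initial delay, convergence is fast.

**Proposition 1.** *Under Assumptions 1 and 2, for every $\mu$,*

$$
\limsup_{t\to\infty}\ \frac{u_t}{\log u_t}\,\bigl(V^*(\mu)-V_t(\mu)\bigr)\le 2SK .
$$

For a constant stepsize this is $\widetilde{\mathcal O}(1/T)$. The rate of softmax PG is $\Omega(1/T)$ already with one state [7].

The next theorem shows that the tower in Theorem 1 is necessary.

**Theorem 2.** *Fix $\gamma\in(0,1)$ and an integer $n\ge1$. Set*

$$
c=\frac{1}{2H(H+n)},\qquad m=\left\lceil\log_{3/2}\frac{64}{c^2}\right\rceil ,
$$

*and suppose that $n>m$. There is a deterministic MDP satisfying Assumption 1, with $n+2$ states, two actions and one initial state, that has the following property. Run Algorithm 1 from $\theta_0=0$ with any nonnegative stepsizes, which may depend on the iterates. If $V^*(\mu)-V_T(\mu)\le\gamma^{n+1}$, then*

$$
u_T\ge\operatorname{tow}(n-m)\qquad\text{and}\qquad\max_{t\le T}\|\theta_t\|_\infty\ge\operatorname{tow}(n-m-1).
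$$

Taking $n=h-2$ gives $\gamma^{n+1}>\epsilon$, so accuracy $\epsilon$ requires $u_T\ge\operatorname{tow}(h-\mathcal O(\log(H+h)))$ on an MDP with $h$ states. Fix the stepsize and $K=2$, and let $h\le S\le e^h$. The two theorems then show that the worst-case number of iterations is a tower of height $(1+o(1))h$. This holds as $\epsilon\to0$ for fixed $\gamma$, and as $\gamma\to1$ for fixed $\epsilon$.

For example, take $\gamma=0.99$ and $n=200$, so that $m=65$. Values lie in an interval of length one, and the error stays above $0.13$ until the stepsizes sum to $\operatorname{tow}(135)$.

The hard instance is a chain. At each state the agent can stop and receive nothing, or advance toward a goal. Advancing has a small cost, except at the last $m$ states. Until the rest of the chain has been learned, advancing is a loss, so its logit falls linearly in the clock of the *next* state. When that clock reads $N$, the probability of advancing is at most $e^{-cN/4}$. The current state then needs time of order $e^{cN/4}$ to recover. The last $m$ states only supply an initial delay that is large enough to start this recursion.

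**Remark 1.** The hard instance is easy for other methods. Its transitions are deterministic, and value iteration solves it in $n$ steps. The tower is a property of the algorithm.

## 4 Limits and Power of Standard Remedies

### 4.1 Normalized Steps

On a plateau it is natural to rescale the gradient. The bound on the logits in Theorem 2 shows that this is not enough.

**Corollary 1.** *On the MDP of Theorem 2, start from $\theta_0=0$ and use any nonnegative stepsizes with $\|\theta_{t+1}-\theta_t\|_2\le\alpha$ for all $t$. Reaching error $\gamma^{n+1}$ takes at least $\operatorname{tow}(n-m-1)/\alpha$ iterations.*

This covers normalized gradient ascent, gradient clipping and AdaGrad-norm. A scalar stepsize multiplies the speed of all clocks by the same factor, whereas the tower comes from the ratios between the clocks.

### 4.2 Sampled Gradients

REINFORCE [11] samples one trajectory per iteration and updates

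$$
\theta_{t+1}=\theta_t+\eta\sum_{i\ge0}\gamma^i\,\widehat Q_i\,\nabla_\theta\log\pi_{\theta_t}(a_i|s_i),\qquad
\widehat Q_i=(1-\gamma)\sum_{l\ge i}\gamma^{l-i}r(s_l,a_l).
$$

Its sampling noise does not shorten the delay to an elementary one.

**Theorem 3.** *Run REINFORCE from $\theta_0=0$, with any constant $\eta>0$, on the MDP of Theorem 2. Let $\kappa=\min\{1,\eta c\gamma^n\}$, and let $0\le k\le n-m$ be an integer. With probability at least $1-3\cdot2^{k-n}/\kappa$,*

$$V^*(\mu)-V_t(\mu)>\gamma^{n+1}\qquad\text{for all } t\le\operatorname{tow}(k).$$

In the numerical example above, with $\eta=1$ and $k=135$, this probability exceeds $1-2^{-44}$.

### 4.3 Exploring Starts

With full support, each state is trained directly and does not depend on a logarithmic share of its predecessor's clock. Each step of value iteration then costs a power rather than an exponential.

**Theorem 4.** *Suppose that Assumptions 1 and 2 hold and that $\mu(s)\ge\mu_{\min}>0$ for all $s$. For $\epsilon\in(0,1)$, let $G=\mu_{\min}^{-1}(16H^3e^{5b}/\epsilon)^K$. Then*

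$$
u_t\ \ge\ G^{\,1+(K-1)+\cdots+(K-1)^h}\quad\Longrightarrow\quad\|V^*-V_t\|_\infty\le\epsilon .
$$

The lower bound of [5] is $S^{2^{\Omega(H)}}/\eta$ iterations. It uses three actions, uniform $\mu$, a small constant stepsize, $S\ge\operatorname{poly}(H)$ and, in our normalization, $\epsilon=\Theta(1/H)$. In that regime Theorem 4 gives $S^{2^{\mathcal O(H\log H)}}/\eta$, so the two bounds agree up to a factor $\log H$ in the top exponent.

For $K=2$, Theorem 4 gives the singly exponential bound $G^{h+1}$. A doubly exponential lower bound under exploring starts therefore needs at least three actions.

## 5 Conclusion and Future Directions

Softmax PG converges to an optimal policy from every initial distribution, without tuning (Theorem 1), and its eventual rate is nearly $1/T$ (Proposition 1). In the worst case it pays one exponential for each step of value iteration (Theorem 2). Neither scalar normalization nor sampling removes the tower (Corollary 1 and Theorem 3), while exploring starts do (Theorem 4).

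Several questions remain. Our upper bounds use exact gradients and monotone improvement, so they do not apply to REINFORCE. The bounds on the height of the tower differ by a logarithmic additive term, and we have not matched the base $K-1$ in Theorem 4 from below. Finally, our lower bounds do not cover coordinate-wise methods such as Adam, or entropy regularization.

## Appendix A. Proofs for Section 3

### A.1 Upper Bounds for PG

Let $E_t(s)=V^*(s)-V_t(s)$ and $\sigma_t(s)=\eta_td_t(s)\in[0,b]$. Define the clocks of a state and of an action by

$$
\tau_t(s)=\sum_{k<t}\sigma_k(s),\qquad \nu_t(s,a)=\sum_{k<t}\sigma_k(s)\pi_k(a|s).
$$

By (1),

$$
\mu(s)u_t\le\tau_t(s)\le Hu_t,\qquad \tau_t(s')\ge\gamma P(s'|s,a)\,\nu_t(s,a). \tag{3}
$$

Since $\sum_a\pi_t(a|s)A_t(s,a)=0$, we have $\sum_a\theta_t(s,a)=0$ for all $t$ and $s$.

**Lemma 1 (monotonicity, see [6]).** *For every $s$, the error $E_t(s)$ is nonincreasing in $t$.*

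*Proof.* Fix $s$ and drop it from the notation. The probability $\pi_{t+1}(a)$ is proportional to $\pi_t(a)e^{\sigma_t\pi_t(a)A_t(a)}$. Because $(e^{\lambda x}-1)x\ge0$ for $\lambda\ge0$,

$$
\sum_a\pi_t(a)e^{\sigma_t\pi_t(a)A_t(a)}A_t(a)\ge\sum_a\pi_t(a)A_t(a)=0 .
$$

Thus $\sum_a\pi_{t+1}(a|s)A_t(s,a)\ge0$ at every state. Now apply the second identity in (2) to each point mass as the initial distribution. ∎

In the next two lemmas we again fix a state and drop it from the notation. Put

$$
U_t(a)=e^{-\theta_t(a)},\qquad Z_t=\sum_ae^{\theta_t(a)},\qquad \omega_t=\sum_{k<t}\frac{\sigma_k}{Z_k}.
$$

The product $U_t(a)\pi_t(a)=1/Z_t$ is the same for every action. Using $|A_t|\le1$ and $e^x\le1+e^bx$ on $[0,b]$, we obtain

$$
U_{t+1}(a)\le U_t(a)+e^b(\omega_{t+1}-\omega_t)\qquad\text{for all }a. \tag{4}
$$

The logits sum to zero, so $e^{\theta_t(a)}=\prod_{a'\ne a}U_t(a')$. Hence

$$
Z_t\le K\max_aU_t(a)^{K-1}. \tag{5}
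$$

**Lemma 2 (two phases).** *For all $t$ and $a$,*

$$
U_t(a)^{K/(K-1)}\le2e^{2b}(1+\tau_t). \tag{6}
$$

*Moreover, let $\delta\in(0,1]$ and $t_1\le t_2$. If some action $a^*$ satisfies $A_t(a^*)\ge\delta$ for all $t_1\le t<t_2$, then*

$$
1+\tau_{t_2}\le\left(\frac{8e^{4b}}{\delta}\right)^K(1+\tau_{t_1})^{K-1}. \tag{7}
$$

*Proof. First phase.* Let $Y_t=U_t(a)^{K/(K-1)}$. The other logits have average $-\theta_t(a)/(K-1)$, so $Z_t\ge e^{-\theta_t(a)/(K-1)}$. This gives $Y_t\pi_t(a)\le1$. Since $K/(K-1)\le2$,

$$
Y_{t+1}\le Y_te^{2\sigma_t\pi_t(a)}\le Y_t\bigl(1+2e^{2b}\sigma_t\pi_t(a)\bigr)\le Y_t+2e^{2b}\sigma_t .
$$

Together with $Y_0\le e^{2b}$, this proves (6).

*Second phase.* Let $M=(2e^{2b}(1+\tau_{t_1}))^{(K-1)/K}$. By (6), $U_{t_1}(a)\le M$ for every $a$. For $t_1\le t<t_2$, the inequality $1-e^{-x}\ge e^{-b}x$ on $[0,b]$ gives

$$
U_{t+1}(a^*)\le U_t(a^*)e^{-\sigma_t\pi_t(a^*)\delta}\le U_t(a^*)-\delta e^{-b}(\omega_{t+1}-\omega_t).
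$$

As $U_{t_2}(a^*)>0$, summing yields $\omega_{t_2}-\omega_{t_1}\le e^bM/\delta$.

By (4), it follows that $U_t(a)\le M':=2e^{2b}M/\delta$ for every $a$ and every $t\in[t_1,t_2]$. Then (5) gives

$$
\tau_{t_2}-\tau_{t_1}=\sum_{t=t_1}^{t_2-1}Z_t(\omega_{t+1}-\omega_t)\le K(M')^{K}\le K\left(\frac{4e^{4b}}{\delta}\right)^K(1+\tau_{t_1})^{K-1}.
$$

Add $1+\tau_{t_1}$ to both sides and use $K+1\le2^K$ to get (7). ∎

**Lemma 3 (every action gets a logarithmic share).** *For all $t$ and $a$,*

$$\tau_t\le\exp\bigl(2Ke^b(1+\nu_t(a))\bigr).$$

*Proof.* By (4) and $U_0\le e^b$, we have $U_t(a')\le e^b(1+\omega_t)$ for every $a'$. With (5), this gives

$$
\tau_t=\sum_{k<t}Z_k(\omega_{k+1}-\omega_k)\le K\bigl(e^b(1+\omega_t)\bigr)^K.
$$

The same bound on $U_k(a)$, together with $x\ge\log(1+x)$, gives

$$
\nu_t(a)=\sum_{k<t}\frac{\omega_{k+1}-\omega_k}{U_k(a)}\ge e^{-b}\sum_{k<t}\frac{\omega_{k+1}-\omega_k}{1+\omega_k}\ge e^{-b}\log(1+\omega_t).
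$$

Hence $\tau_t\le K\exp(Kb+Ke^b\nu_t(a))$. The claim follows from $\log K+Kb\le2Ke^b$. ∎

**Lemma 4 (one exponential per step).** *Fix $\delta\in(0,1]$ and let $C=5K^2Se^b/\delta$. Define*

$$
T_0=1,\quad T_j=e^{CT_{j-1}},\qquad \epsilon_0=1,\quad \epsilon_j=\gamma\epsilon_{j-1}+2\delta .
$$

*For all $j$, $s$ and $t$, if $\tau_t(s)\ge T_j$ then $E_t(s)\le\epsilon_j$.*

*Proof.* We use induction on $j$, for all states and times at once. The case $j=0$ is Assumption 1.

Let $j\ge1$ and suppose that $E_t(s)>\epsilon_j$. We show that $\tau_t(s)<T_j$. Let $a^*$ be an optimal action at $s$, and put $N=ST_{j-1}/\delta\ge1$. Note that $T_j=\exp(5K^2e^bN)$.

If $\nu_t(s,a^*)<N$, then Lemma 3 gives $\tau_t(s)\le\exp(4Ke^bN)<T_j$.

Otherwise, let $t_1\in[1,t]$ be the first time at which $\nu_{t_1}(s,a^*)\ge N$. Lemma 3 at time $t_1-1$ gives

$$
1+\tau_{t_1}(s)\le1+b+\exp(4Ke^bN)\le\exp(5Ke^bN). \tag{8}
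$$

Take any $k\in[t_1,t]$. If a state $s'$ has $\gamma P(s'|s,a^*)\ge\delta/S$, then (3) gives $\tau_k(s')\ge T_{j-1}$. The induction hypothesis then gives $E_k(s')\le\epsilon_{j-1}$. The remaining states have total weight $\gamma P(\cdot|s,a^*)$ at most $\delta$, and their errors are at most one. Therefore

$$
Q^*(s,a^*)-Q_k(s,a^*)=\gamma\sum_{s'}P(s'|s,a^*)E_k(s')\le\gamma\epsilon_{j-1}+\delta .
$$

By Lemma 1, $E_k(s)\ge E_t(s)>\epsilon_j$. Since $Q^*(s,a^*)=V^*(s)$,

$$
A_k(s,a^*)=E_k(s)-\bigl(Q^*(s,a^*)-Q_k(s,a^*)\bigr)>\delta .
$$

So (7) applies on $[t_1,t]$. We have $\log(8/\delta)\le3/\delta\le2e^bN$ and $4b\le2e^bN$. Combining (7) and (8),

$$
\log(1+\tau_t(s))\le4Ke^bN+5K(K-1)e^bN\le5K^2e^bN .
$$

Thus $\tau_t(s)<T_j$. ∎

**Proof of Theorem 1.** The recursion for $\epsilon_j$ gives $\epsilon_j\le\gamma^j+2\delta H$.

By (3), $\tau_t(s)\to\infty$ on the support of $\mu$. If $\tau_t(s)\to\infty$, then Lemma 3 gives $\nu_t(s,a)\to\infty$ for every action $a$. By (3) again, $\tau_t(s')\to\infty$ for every successor $s'$ of $s$. Hence the clock of every reachable state diverges. For such a state, Lemma 4 gives $\limsup_tE_t(s)\le\gamma^j+2\delta H$ for all $j$ and $\delta$, so $E_t(s)\to0$.

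For the explicit bound, take $\delta=\epsilon/(3H^2)$, so that $2C=30K^2SH^2e^b/\epsilon$. Let $y_j=2CT_j\ge2C$. Since $2C\le e^C\le e^{y_{j-1}/2}$,

$$
y_j=2Ce^{y_{j-1}/2}\le e^{y_{j-1}} .
$$

Hence $y_j\le\exp^{(j)}(2C)$, and the hypothesis on $u_t$ implies $u_t\ge y_{h+1}\ge ST_{h+1}/\delta$.

By (3), every state with $\mu(s)\ge\delta/S$ has $\tau_t(s)\ge T_{h+1}$. The other states have total mass at most $\delta$. Lemma 4 and $\gamma^h\le\epsilon$ now give

$$
V^*(\mu)-V_t(\mu)\le\gamma^{h+1}+2\delta H+\delta\le\gamma\epsilon+(1-\gamma)\epsilon=\epsilon .\qquad∎
$$

**Proof of Proposition 1.** Let $g(s,a)=V^*(s)-Q^*(s,a)\ge0$. By Theorem 1, there is a time $t_0$ with the following property. For all $t\ge t_0$, all reachable $s$ and all $a$ with $g(s,a)>0$,

$$
A_t(s,a)\le E_t(s)-g(s,a)\le-\tfrac12 g(s,a).
$$

For such a pair,

$$
\theta_t(s,a)\le\theta_{t_0}(s,a)-\tfrac12g(s,a)\bigl(\nu_t(s,a)-\nu_{t_0}(s,a)\bigr).
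$$

On the other hand, (6) and (3) give $\theta_t(s,a)\ge-\log(2e^{2b}(1+Hu_t))$. Hence $g(s,a)\nu_t(s,a)\le2\log u_t+\mathcal O(1)$ as $t\to\infty$. For all other pairs, $g(s,a)\nu_t(s,a)=0$.

By (2), $V^*(\mu)-V_k(\mu)=\sum_{s,a}d_k(s)\pi_k(a|s)g(s,a)$. Lemma 1 then gives

$$
u_t\bigl(V^*(\mu)-V_t(\mu)\bigr)\le\sum_{k<t}\eta_k\bigl(V^*(\mu)-V_k(\mu)\bigr)=\sum_{s,a}g(s,a)\nu_t(s,a)\le2SK\log u_t+\mathcal O(1).\qquad∎
$$

### A.2 Lower Bound for PG

**Proof of Theorem 2.**

*The instance.* The states are $0,1,\dots,n$ and a sink, and the initial state is $n$. Let $c_j=0$ for $1\le j\le m$, and let $c_j=c$ for $j>m$.

- State $0$ is absorbing, with reward $1-cH$ for both actions.
- The sink is absorbing, with reward $0$ for both actions.
- At a state $j\ge1$, the action *stop* has reward $0$ and leads to the sink.
- At a state $j\ge1$, the action *go* has reward $-Hc_j\gamma^j$ and leads to $j-1$.

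All rewards lie in $[-cH,1-cH]$, so Assumption 1 holds.

Write

$$
p_j=\pi(\text{go}|j),\qquad x_j=\theta(j,\text{go})-\theta(j,\text{stop}),\qquad W_j=\gamma^{-j}V^\pi(j).
$$

Then $p_j=1/(1+e^{-x_j})\le e^{x_j}$, and

$$
W_0=1-cH,\qquad W_j=p_j(W_{j-1}-c_j)\le1. \tag{9}
$$

The policy that always chooses *go* shows that $V^*(n)\ge\gamma^n(1-c(H+n))=\gamma^n(1+\gamma)/2$. Since $c<1-\gamma$,

$$
W_n\le c/2\quad\Longrightarrow\quad V^*(\mu)-V^\pi(\mu)>\gamma^{n+1}. \tag{10}
$$

*The dynamics.* We have $d(j)=\gamma^{n-j}\prod_{i>j}p_i$ and $A(j,\text{go})=\gamma^j(1-p_j)(W_{j-1}-c_j)$. The two logits of a state move in opposite directions. Set

$$\lambda_j(t)=2\eta_t\gamma^n\prod_{i>j}p_i(t).$$

Algorithm 1 becomes

$$
x_j(t+1)=x_j(t)+\lambda_j\,p_j(1-p_j)(W_{j-1}-c_j),\qquad \lambda_{j-1}=p_j\lambda_j , \tag{11}
$$

where the quantities on the right are evaluated at time $t$.

For $m\le j\le n$, let $t_j$ be the first time at which $W_j>c/2$. By the hypothesis of the theorem and (10), $t_n\le T$. For $j>m$, (9) shows that $W_j<0$ whenever $W_{j-1}\le c/2$. Hence $t_m\le t_{m+1}\le\dots\le t_n$. Define

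$$
N_j=\sum_{t<t_j}\lambda_j(t),\qquad y_j=\frac{cN_j}{8}.
$$

*The initial delay.* For $1\le j\le m$, (9) and (11) show that the increment of $x_j$ equals $\lambda_mW_m(1-p_j)\ge0$. In particular $p_j\ge1/2$ at all times.

While $x_1,\dots,x_m$ are all at most $\log2$, we have $W_m\le(2/3)^m\le c/2$. Each increment is then at most $\frac12(2/3)^m\lambda_m$. One of these variables must therefore exceed $\log2$ at or before time $t_m$. Summing its increments up to the first such time gives

$$
N_m\ge2\log2\cdot(3/2)^m\ge64/c^2 .
$$

Thus $y_m\ge8/c$.

*The recursion.* Let $j>m$, and suppose that $y:=y_{j-1}\ge8/c$. We claim that $y_j\ge e^y$.

Before time $t_{j-1}$ we have $W_{j-1}-c\le-c/2$. So $x_j$ is nonincreasing and $1-p_j\ge1/2$. By (11), each step lowers $x_j$ by at least $c\lambda_{j-1}/4$. Hence

$$
x_j(t_{j-1})\le-\frac{cN_{j-1}}{4}=-2y. \tag{12}
$$

At time $t_j$ we have $p_j\ge W_j>c/2$. Since $y\ge8/c\ge1+\log(8/c)$, this gives

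$$x_j(t_j)>\log(c/2)>1-2y .$$

Let $t'\in(t_{j-1},t_j]$ be the first time after $t_{j-1}$ at which $x_j>1-2y$. For $t_{j-1}\le t<t'$, the increment in (11) is at most $\lambda_jp_j\le\lambda_je^{1-2y}$. By (12), these increments sum to more than one. Therefore $N_j\ge e^{2y-1}$, and

$$
y_j\ge\frac c8\,e^{y-1}\,e^y\ge e^y .
$$

This proves the claim. It also gives $y_j\ge8/c$, so the induction continues.

*Conclusion.* We obtain $y_j\ge\operatorname{tow}(j-m)$ for $m\le j\le n$. Since $\lambda_n(t)=2\gamma^n\eta_t$,

$$u_T\ge N_n/2\ge y_n\ge\operatorname{tow}(n-m).$$

Finally, $\theta(n,\text{go})=x_n/2$. So (12) with $j=n$ gives $\|\theta_{t_{n-1}}\|_\infty\ge y_{n-1}\ge\operatorname{tow}(n-m-1)$. ∎

## Appendix B. Proofs for Section 4

**Proof of Corollary 1.** The assumption gives $\|\theta_t\|_\infty\le\alpha t$. Apply the second bound of Theorem 2. ∎

**Proof of Theorem 3.** We use the notation of Appendix A.2. Updates at the two absorbing states have no effect on the process, because their actions are identical. Call a trajectory *successful* if it reaches state $0$.

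Consider the iterations before the first success. A trajectory that visits $j$ does so at step $i=n-j$. There are two cases.

- If it stops at $j$, or if $j\le m$, then $\widehat Q_i=0$ and $x_j$ is unchanged.
- If it chooses *go* at $j>m$, then $\gamma^i\widehat Q_i\le-c\gamma^n$. The change in $x_j$ is $2\eta\gamma^i\widehat Q_i(1-p_j)$.

By induction, $p_j\le1/2$ for all $j$ until the first success, and each choice of *go* at $j>m$ lowers $x_j$ by at least $\kappa$. Also $W_m\le2^{-m}\le c/2$, so $W_n<0$. By (10), the error exceeds $\gamma^{n+1}$. It remains to bound the probability of a success in the first $T=\lfloor\operatorname{tow}(k)\rfloor$ trajectories.

Among these $T$ trajectories, count only those up to and including the first success. Let $v_j$ be the expected number of counted visits to $j$. Then $v_n\le T$, and $v_0$ is the probability that we want to bound. Since $p_j\le1/2$ at every counted visit,

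$$
v_{j-1}\le v_j/2\qquad(1\le j\le n). \tag{13}
$$

Now fix $j>m$, and let $L$ be the running number of counted choices of *go* at $j$. At each counted visit, $p_j\le e^{x_j}\le e^{-\kappa L}$. The conditional expected increase of $e^{\kappa L}$ at that visit is therefore at most $e^\kappa-1\le2\kappa$. The final value of $L$ has mean $v_{j-1}$, so Jensen's inequality gives

$$
\kappa v_{j-1}\le\log(1+2\kappa v_j)\qquad(j>m). \tag{14}
$$

For $w\ge1$ we have $\log(1+6e^w)\le w+2\le3w$. So (14) turns the bound $\kappa v_j\le3\operatorname{tow}(l+1)$ into $\kappa v_{j-1}\le3\operatorname{tow}(l)$. Start from $\kappa v_n\le3\operatorname{tow}(k)$ and apply this $k$ times, which is allowed because $n-k\ge m$. We get $v_{n-k}\le3/\kappa$. Then (13) gives $v_0\le3\cdot2^{k-n}/\kappa$. ∎

**Proof of Theorem 4.** Let $\delta=\epsilon/H^2$, so that $G=\mu_{\min}^{-1}(16He^{5b}/\delta)^K$. Define

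$$
R_0=1,\quad R_j=GR_{j-1}^{K-1},\qquad \epsilon_0=1,\quad\epsilon_j=\gamma\epsilon_{j-1}+\delta .
$$

We show by induction that $u_t\ge R_j$ implies $\max_sE_t(s)\le\epsilon_j$. The case $j=0$ is Assumption 1.

Let $j\ge1$, and suppose that $u_t\ge R_j$ but $E_t(s)>\epsilon_j$ for some $s$. Let $t_1\le t$ be the first time at which $u_{t_1}\ge R_{j-1}$. By (3),

$$
1+\tau_{t_1}(s)\le1+b+HR_{j-1}\le2e^bHR_{j-1}.
$$

Let $a^*$ be optimal at $s$. For $t_1\le k\le t$, the induction hypothesis and Lemma 1 give

$$
A_k(s,a^*)=E_k(s)-\gamma\sum_{s'}P(s'|s,a^*)E_k(s')>\epsilon_j-\gamma\epsilon_{j-1}=\delta .
$$

Then (3) and (7) yield

$$
\mu_{\min}u_t\le\tau_t(s)<\left(\frac{8e^{4b}}{\delta}\right)^K\bigl(2e^bHR_{j-1}\bigr)^{K-1}\le\mu_{\min}R_j ,
$$

which is a contradiction.

Finally, $R_{h+1}=G^{\,1+(K-1)+\cdots+(K-1)^h}$, and $\epsilon_{h+1}\le\gamma^{h+1}+\delta H\le\epsilon$. ∎
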